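\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\lp}[2]{\Vert #1 \Vert_{#2}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1:} (\emph{#2})}

\begin{document}

\title[Klein-Gordon Decay in Physical Space]
{A Physical Space Proof of Dispersive Decay for the 1D Klein-Gordon Equation
with Variable Coefficient Nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sterbenz's $L^\infty$ decay theorem for the 1D Klein-Gordon
equation with a constant quadratic and a variable cubic coefficient. The argument rests on
integration by parts and the Sobolev inequality. It uses no Fourier analysis and no normal
form operators. The variable coefficient is controlled by a virial identity. The quadratic
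term contributes a divergence to leading order once two energies are added in the right proportion.
\end{abstract}

\maketitle
\tableofcontents

%-------------------------------------------------------------------------

\section{Introduction}

This paper concerns the decay of small real solutions to the equation:
\begin{equation}
	(\Box+1)\phi \ = \ \alpha_0\phi^2+\beta(x)\phi^3 \ , \qquad
	\Box \ = \ \partial_t^2-\partial_x^2 \ . \label{KG}
\end{equation}
Here $\beta=\beta_0+\beta_1(x)$, the constants $\alpha_0,\beta_0$ are real, and $\beta_1$ is
real and of Schwartz class. Coefficients depending on $x$ arise when the $\phi^4$ or
sine-Gordon equation is expanded about a kink, and \eqref{KG} is a basic model for their effect.
Our purpose is to give an elementary proof of the following theorem of Sterbenz
\cite[Theorem 1.1]{St}, in which we have made the smallness condition explicit:

\begin{thm}\label{main_thm}
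For each $R>0$ there are constants $\delta_0,C>0$, depending only on $R,\alpha_0,\beta$, with the
following property. If $\phi_0,\phi_1$ are smooth, supported in $[-R,R]$, and
$\lp{(\phi_0,\phi_1)}{H^4\times H^3}\leqslant\delta_0$, then the global solution of \eqref{KG}
with $(\phi,\phi_t)(0)=(\phi_0,\phi_1)$ satisfies, for $t\geqslant 0$ and all $x$:
\begin{equation}
	|\phi(t,x)| \ \leqslant \
	\frac{C\lp{(\phi_0,\phi_1)}{H^4\times H^3}}{(1+\rho)^\frac12} \ , \qquad
	\rho \ = \ |t^2-x^2|^\frac12 \ . \label{main_est}
\end{equation}
\end{thm}

We take for granted only the standard Cauchy theory. The conserved energy:
\[
	\int_{\mathbb R}\Big(\frac12(\phi_t^2+\phi_x^2+\phi^2)
	-\frac13\alpha_0\phi^3-\frac14\beta\phi^4\Big)dx
\]
is coercive near the origin of $H^1\times L^2$, so the solution exists and is smooth for all
$t\in\mathbb R$. It is supported in $|x|\leqslant R+|t|$, and on each bounded time interval
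its $H^4\times H^3$ norm is at most a constant times that of the data.

There are two obstacles to proving decay. First, free waves decay only like $t^{-\frac12}$, so the
nonlinearity is of long range. For constant coefficients this was overcome by Delort \cite{D}, and in
the cubic case by a simpler method of Lindblad-Soffer \cite{L-S1}. Second, these methods need a bound
for the Lorentz boost $(t\partial_x+x\partial_t)\phi$, and the boost produces a factor of $t$
when it falls on $\beta_1$.

Sterbenz \cite{St} removes the quadratic term with the normal form of Shatah \cite{Sh}, through a
semiclassical bilinear calculus. He removes the variable coefficient with a cubic normal form built
from paraproducts and stationary phase; see also \cite{L-S2}. The simplest earlier approach we know of is
that of Lindblad-L\"uhrmann-Soffer \cite{LLS1}, who replace the cubic normal form by pointwise in time
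local decay estimates for the free propagator, and then bound the solution by a Littlewood-Paley
argument. They treat $\alpha_0=0$, and they remark in \cite{LLS1} and \cite{LLS2} that
$\alpha_0\neq0$ can be included by adding Shatah's normal form.

The proof below covers all $\alpha_0$ and needs none of these tools. It is based on two observations.
One is that a crude bound for the boost suffices, and that a virial identity on the scale
$|x|\approx t^\frac13$ provides it. The other is that for one particular combination of the energies of the
boost and its derivative, the quadratic term contributes, up to harmless errors, the divergence of an explicit
cubic polynomial. The same is true for one combination of the two virial identities.

Several ingredients come from earlier work. The hyperboloids are those of Klainerman \cite{Kl}.
The scheme of pairing a growing energy with an ODE energy along rays is that of
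\cite{L-S1,St,LLS1}; where the last two use frequency cutoffs, we average on the wave packet
scale of Ifrim-Tataru \cite{I-T}. The insight that the better local decay of spatial derivatives
compensates for the factor of $t$ is due to \cite{LLS1}. Our virial multiplier goes back to Morawetz \cite{M}
and has the form used by Kowalczyk-Martel-Mu\~noz \cite{KMM}, with a time dependent scale as in
Mu\~noz-Ponce \cite{M-P}. Correcting the energy instead of the unknown is the method of
Hunter-Ifrim-Tataru-Wong \cite{HITW}, carried out for Klein-Gordon equations with paradifferential
corrections in \cite{HIT}. Polynomial substitutes for Shatah's transformation appear in Kosecki \cite{Ko}.
Finally, our two combinations reflect a higher conservation law of the Tzitz\'eica equation
(see \cite{D-B} and Section \ref{overview_sect}).

We aim only at Theorem \ref{main_thm}. Our a-priori estimate uses one more derivative of the data
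than the one in \cite{St}, and allows the boost to grow faster. We do not pursue the refinements
obtained in \cite{LLS1} for $\alpha_0=0$, namely decay in terms of $t$, asymptotics, and
data without compact support.

Sections \ref{coord_sect} and \ref{norm_sect} fix coordinates and norms. Section \ref{main_sect} reduces the
theorem to an $L^\infty$ estimate and an energy estimate. The former is proved in Section
\ref{Linfty_sect}, and the latter in Sections \ref{quad_sect} and \ref{energy_sect}.

\subsection{Basic Notation}
Both $X\lesssim Y$ and $X=O(Y)$ mean $|X|\leqslant CY$ with $C$ depending only on $\alpha_0$ and
$\beta$. We write $\lesssim_R$ if $C$ may also depend on $R$. In the coordinates $(\rho,y)$ below, a dot
denotes $\partial_\rho$. The norm $\lp{\cdot}{p}$ is that of $L^p(dy)$ at fixed $\rho$, and an
integral with no limits is taken over $y\in\mathbb R$ with respect to $dy$.

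%-------------------------------------------------------------------------

\section{Coordinates and Weights}\label{coord_sect}

In the region $t>|x|$ put $t=\rho\cosh y$ and $x=\rho\sinh y$, so that $\partial_y$ is the boost
and $\Box=\partial_\rho^2+\rho^{-1}\partial_\rho-\rho^{-2}\partial_y^2$. Define:
\[
	D \ = \ \rho^{-1}\partial_y \ , \qquad m \ = \ 1+\tfrac14\rho^{-2} \ , \qquad
	L \ = \ \partial_\rho^2-D^2+m \ , \qquad b \ = \ \beta_1(\rho\sinh y) \ .
\]
For $u=\rho^\frac12\phi$ the equation \eqref{KG} becomes:
\begin{equation}
	Lu \ = \ \alpha_0\rho^{-\frac12}u^2+\rho^{-1}\beta u^3 \ , \qquad \beta \ = \ \beta_0+b \ .
	\label{KG_hyp}
\end{equation}
By a \emph{solution} of \eqref{KG_hyp} we always mean a smooth real solution on
$[1,\infty)\times\mathbb R$ whose support meets each strip $[1,T]\times\mathbb R$ in a compact set.
Thus integration by parts in $y$ never produces boundary terms. We shall prove:

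\begin{thm}\label{hyp_thm}
Let $u$ be a solution of \eqref{KG_hyp}. If $\delta=\lp{(u,\dot u)(1)}{H^3_y\times H^2_y}$ is
sufficiently small, then $|u|+|\dot u|\lesssim\delta$ for all $\rho\geqslant1$.
\end{thm}

\begin{proof}[Proof that Theorem \ref{hyp_thm} implies Theorem \ref{main_thm}]
Set $u=\rho^\frac12\widetilde\phi$, where $\widetilde\phi(t,x)=\phi(t-R-1,x)$ also solves \eqref{KG}.
On the part of the support of $\widetilde\phi$ where $t\geqslant R+1$ we have $t-|x|\geqslant1$, hence
$\rho^2\geqslant t$. This gives the support condition for $u$. It also shows that $(u,\dot u)(1)$ is
supported where $1\leqslant t\leqslant R+1$. There the Cauchy theory, Sobolev embedding and
\eqref{KG} bound all derivatives of $\widetilde\phi$ of order at most three, so
$\delta\lesssim_R\lp{(\phi_0,\phi_1)}{H^4\times H^3}$.

Now let $(t,x)$ be in the support of $\phi$ with $t\geqslant0$, and set $\sigma^2=(t+R+1)^2-x^2$.
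Since $|x|\leqslant t+R$ we have $\sigma^2\geqslant1+t+|x|$, and Theorem \ref{hyp_thm} gives
$|\phi(t,x)|\lesssim\delta\sigma^{-\frac12}$. Moreover $t^2-x^2\leqslant\sigma^2$ and
$x^2-t^2\leqslant R(t+|x|)\leqslant R\sigma^2$. This proves \eqref{main_est}.
\end{proof}

\subsection{Overview of the proof}\label{overview_sect}

This subsection is only motivation. Let $v=\partial_yu$ and $w=Dv$.
Without the term $D^2u$, equation \eqref{KG_hyp} is an oscillator with an almost conserved Hamiltonian.
We average this Hamiltonian over an interval in $y$ of length $\rho^{-\frac12}$. The resulting
errors are summable if $\lp{v}{2}$ grows like a power of $\rho$ smaller than $\frac14$.

The equation for $v$ has two bad terms. The first is $(Db)u^3$, and estimating it directly gives the power
$\frac12$. However, after integration by parts its contribution to the energy $E$ of $v$ involves only $w$
near $x=0$. For $\rho\approx T$, a virial identity on the scale $|x|\approx\ell$ bounds the
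spacetime integral of $w^2$ over $|x|\leqslant\ell$ by $\ell(1+T\ell^{-3})E$. The choice $\ell=T^\frac13$
leads to $E\lesssim(T^\frac13E)^\frac12$, which is the power $\frac16<\frac14$.

The second bad term is $2\alpha_0\rho^{-\frac12}uv$. It drops out if we add the energies of $v$ and $w$ in the
ratio $3:4$, and their virial identities in the ratio $5:4$. To see why these numbers occur, consider a free wave of
momentum $\xi=\sinh\theta$ and energy $\cosh\theta$. Then:
\[
	4\xi^2(3+4\xi^2)\cosh\theta \ = \ \cosh5\theta-\cosh\theta \ , \qquad
	4\xi^2(5+4\xi^2)\sinh\theta \ = \ \sinh5\theta-5\sinh\theta \ .
\]
The Tzitz\'eica equation $\Box\phi+\frac13(e^{2\phi}-e^{-\phi})=0$ has a nonzero quadratic term, and it
has local conservation laws corresponding to $e^{\pm\theta}$ and $e^{\pm5\theta}$. One therefore
expects local cubic corrections to exist for these two combinations. We write them down in Section \ref{quad_sect}.

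\subsection{Estimates for the coefficient and the weights}

We use two weights:
\[
	\omega \ = \ (1+\rho^2y^2)^{-1} \ , \qquad \psi \ = \ \arctan(\rho^\frac23y) \ .
\]

\begin{lem}[Coefficient and weight bounds]
For $\rho\geqslant1$ and $0\leqslant k\leqslant3$ one has:
\begin{gather}
	|D^kb|+|\partial_\rho D^kb| \ \lesssim \ \omega \ , \qquad |\dot b| \ \lesssim \ \rho^{-1} \ ,
	\label{b_est}\\
	|D^k\psi|+\rho|\partial_\rho D^k\psi| \ \lesssim \ \rho^{-\frac k3} \ , \qquad
	D\psi \ \geqslant \ \rho^{-\frac13}\omega \ , \label{psi_est}\\
	\lp{\omega}{1} \ \lesssim \ \rho^{-1} \ , \qquad \lp{\omega}{2} \ \lesssim \ \rho^{-\frac12} \ , \qquad
	\lp{\omega\psi}{2}+\lp{\omega D\psi}{2} \ \lesssim \ \rho^{-\frac56} \ . \label{omega_est}
\end{gather}
\end{lem}

\begin{proof}
Each derivative of $b$ is a sum of terms $\rho^{-n}p(\cosh y,\sinh y)\beta_1^{(l)}(x)$ with
$n\geqslant0$ and $p$ a polynomial. Since $\cosh y\leqslant1+|x|$ and $\rho|y|\leqslant|x|$, these are
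$O(\omega)$. Also $\dot b=\rho^{-1}x\beta_1'(x)$. Line \eqref{psi_est} follows from
$D^k\psi=\rho^{-\frac k3}\arctan^{(k)}(\rho^\frac23y)$. For \eqref{omega_est} change variables to
$\rho y$ and use $|\psi|+|D\psi|\leqslant\rho^{-\frac13}(1+\rho|y|)$.
\end{proof}

%-------------------------------------------------------------------------

\section{Norms}\label{norm_sect}

From now on $u$ is a solution of \eqref{KG_hyp}, and:
\[
	v \ = \ \partial_yu \ , \qquad w \ = \ Dv \ , \qquad a \ = \ 2\alpha_0\rho^{-\frac12} \ .
\]
The following relations will be used freely:
\begin{equation}
	Du=\rho^{-1}v \ , \quad D\dot u=\rho^{-1}\dot v \ , \quad D^2u=\rho^{-1}w \ , \quad
	D\dot v=\dot w+\rho^{-1}w \ , \quad D\ddot v=\ddot w+2\rho^{-1}\dot w \ . \label{relations}
\end{equation}

\begin{defn}[Solution norms]
For $T\geqslant1$ we set:
\[
	A \ = \ \sup_{1\leqslant\rho\leqslant T}\lp{(u,\dot u)}{\infty} \ , \qquad
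	B \ = \ \sup_{1\leqslant\rho\leqslant T}\rho^{-\frac16}\lp{(v,\dot v,w,\dot w,Dw)}{2} \ , \qquad
	\epsilon \ = \ A+B \ .
\]
\end{defn}

\begin{lem}[Basic bounds]
Suppose $\epsilon\leqslant1$ and $1\leqslant\rho\leqslant T$. Then:
\begin{equation}
	\lp{(v,\dot v,w)}{\infty} \ \lesssim \ \epsilon\rho^\frac23 \ , \qquad
	\lp{(v,\dot v,w)}{3}^3 \ \lesssim \ \epsilon^3\rho \ . \label{sob}
\end{equation}
The functions $v$ and $w$ satisfy:
\begin{align}
	Lv \ &= \ auv+(Db)u^3+r_1 \ , \label{v_eq}\\
	Lw+2\rho^{-1}\dot w \ &= \ auw+a\rho^{-1}v^2+(D^2b)u^3+r_2 \ , \label{w_eq}
\end{align}
where $\lp{(r_1,r_2)}{2}\lesssim\epsilon^3\rho^{-\frac56}$. More crudely, one has:
\begin{equation}
	\ddot u=\rho^{-1}w-u+f \ , \qquad \ddot v=Dw-v+F \ , \qquad\hbox{where \ }
	\lp{f}{\infty}\lesssim\epsilon\rho^{-\frac12} \ , \quad \lp{F}{2}\lesssim\epsilon\rho^{-\frac13} \ .
	\label{crude}
\end{equation}
\end{lem}

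\begin{proof}
The Sobolev inequality reads $\lp{z}{\infty}^2\leqslant\rho\lp{z}{2}\lp{Dz}{2}$. Together with
$\lp{z}{3}^3\leqslant\lp{z}{\infty}\lp{z}{2}^2$ it gives \eqref{sob}. Applying $\partial_y$ and then $D$
to \eqref{KG_hyp} gives \eqref{v_eq} and \eqref{w_eq} with:
\[
	r_1 \ = \ 3\rho^{-1}\beta u^2v \ , \qquad
	r_2 \ = \ 3\rho^{-1}\big(\beta u^2w+2(Db)u^2v+2\rho^{-1}\beta uv^2\big) \ .
\]
Since $\rho^{-1}|v|\lesssim\epsilon$, both are $O\big(\epsilon^2\rho^{-1}(|v|+|w|)\big)$.
Finally $f=Lu-\frac14\rho^{-2}u$ and $F=Lv-\frac14\rho^{-2}v$, so \eqref{crude} follows from
\eqref{KG_hyp}, \eqref{v_eq} and $\lp{Db}{2}\lesssim\rho^{-\frac12}$.
\end{proof}

%-------------------------------------------------------------------------

\section{Main Estimates}\label{main_sect}

Let $\delta$ be the norm of the data in Theorem \ref{hyp_thm}. The proof consists of the following two bounds,
whose constants do not depend on $T$.

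\begin{prop}[$L^\infty$ Estimate]\label{Linfty_prop}
If $\epsilon\leqslant1$, then $A^2\lesssim\delta^2+\epsilon B+\epsilon^3$.
\end{prop}

\begin{prop}[Energy Estimate]\label{energy_prop}
If $\epsilon\leqslant1$, then $B^2\lesssim\delta^2+\epsilon^3$.
\end{prop}

\begin{proof}[Proof that Propositions \ref{Linfty_prop} and \ref{energy_prop} imply Theorem \ref{hyp_thm}]
Suppose $\epsilon\leqslant1$. Adding the two bounds gives $\epsilon^2\lesssim\delta^2+\epsilon B+\epsilon^3$.
By Young's inequality and Proposition \ref{energy_prop} again:
\[
	\epsilon^2 \ \lesssim \ \delta^2+B^2+\epsilon^3 \ \lesssim \ \delta^2+\epsilon^3 \ .
\]
The quantity $\epsilon$ is continuous in $T$, and is $O(\delta)$ at $T=1$. For small $\delta$ it
therefore remains $O(\delta)$ for all $T$.
\end{proof}

In the remaining sections $T$ is fixed, $\epsilon\leqslant1$, and $1\leqslant\rho\leqslant T$.

%-------------------------------------------------------------------------

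\section{The $L^\infty$ Estimate}\label{Linfty_sect}

\begin{proof}[Proof of Proposition \ref{Linfty_prop}]
Set $\eta=\epsilon B+\epsilon^3$, and consider the Hamiltonian:
\[
	h \ = \ \tfrac12(\dot u^2+mu^2)-\tfrac13\alpha_0\rho^{-\frac12}u^3-\tfrac14\rho^{-1}\beta u^4 \ .
\]
We have $\dot u^2+u^2\leqslant2h+C\epsilon^3$ and $h(1,y)\lesssim\delta^2+\epsilon^3$. It thus suffices to show
that $h(\rho,y_0)\leqslant h(1,y_0)+C\eta$ for each $y_0$. By \eqref{KG_hyp}:
\begin{align*}
	\dot h \ &= \ \dot uD^2u+\tfrac12\dot mu^2+\tfrac16\alpha_0\rho^{-\frac32}u^3
	-\tfrac14\partial_\rho(\rho^{-1}\beta)u^4 \ , \\
	\partial_yh \ &= \ \dot u\dot v+(mu-\alpha_0\rho^{-\frac12}u^2-\rho^{-1}\beta u^3)v-\tfrac14(Db)u^4 \ .
\end{align*}
Using $\dot m<0$ and \eqref{b_est} we obtain:
\begin{equation}
	\dot h \ \leqslant \ \dot uD^2u+C\epsilon^3\rho^{-\frac32} \ , \qquad
	\lp{\partial_yh}{2} \ \lesssim \ \eta\rho^\frac16 \ . \label{h_est}
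\end{equation}

Let $\lambda\geqslant1$ and $\lambda\leqslant\rho\leqslant\min\{2\lambda,T\}$. The tent function
$\chi(y)=\lambda^\frac12\max\{1-\lambda^\frac12|y-y_0|,0\}$ satisfies $\int\chi=1$,
$\lp{\chi}{\infty}=\lambda^\frac12$ and $\lp{\chi'}{2}\lesssim\lambda^\frac34$. By Cauchy-Schwarz:
\[
	\Big|h(\rho,y_0)-\int\chi h\Big| \ \leqslant \ \lambda^{-\frac14}\lp{\partial_yh}{2}
	\ \lesssim \ \eta\lambda^{-\frac1{12}} \ .
\]
On the other hand, one integration by parts gives:
\[
	\Big|\int\chi\dot uD^2u\Big| \ = \ \rho^{-2}\Big|\int(\chi'\dot u+\chi\dot v)v\Big|
	\ \lesssim \ \lambda^{-2}\big(\epsilon\lambda^\frac34+\epsilon\lambda^\frac23\big)B\lambda^\frac16
	\ \lesssim \ \eta\lambda^{-\frac{13}{12}} \ ,
\]
so $\frac{d}{d\rho}\int\chi h\leqslant C\eta\lambda^{-\frac{13}{12}}$ by \eqref{h_est}. Integrating
from $\lambda$ to $\rho$, and removing the average at both ends, we find:
\[
	h(\rho,y_0) \ \leqslant \ h(\lambda,y_0)+C\eta\lambda^{-\frac1{12}} \ .
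\]
Summing over $\lambda=1,2,4,\ldots$ completes the proof.
\end{proof}

%-------------------------------------------------------------------------

\section{The Quadratic Cancellation}\label{quad_sect}

\begin{defn}[Negligible terms]
A function $G(\rho,y)$ is \emph{negligible} if:
\[
	\Big|\int_1^\tau\!\!\int G\,dy\,d\rho\Big| \ \lesssim \ \epsilon^3\tau^\frac13
	\qquad\hbox{for all \ } 1\leqslant\tau\leqslant T \ .
\]
We write $G\simeq G'$ if $G-G'$ is negligible.
\end{defn}

Three kinds of terms are clearly negligible: any $G$ with $\lp{G}{1}\lesssim\epsilon^3\rho^{-\frac23}$,
any $\partial_\rho X$ with $\lp{X}{1}\lesssim\epsilon^3\rho^\frac13$, and any $DY$ with $Y$ compactly
supported in $y$. The next lemma takes the place of the quadratic normal form.

\begin{lem}[Divergence identities]\label{quad_lem}
One has:
\begin{align}
	a\rho^{-1}v\dot vw \ &\simeq \ 0 \ , \label{null1}\\
	a\rho^{-1}\psi\,(v^3+4vw^2) \ &\simeq \ 0 \ , \label{null2}\\
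	au\,(3v\dot v+4w\dot w) \ &\simeq \ 0 \ . \label{null3}
\end{align}
\end{lem}

\begin{proof}[Proof of \eqref{null1} and \eqref{null2}]
Let $P=\dot v^2w+\frac13w^3$ and $Q=\dot vw^2+\frac13\dot v^3$. We have $\ddot v-Dw=F-v$ by \eqref{crude}, and
$\dot w-D\dot v=-\rho^{-1}w$ by \eqref{relations}. The product rule then gives:
\begin{align*}
	\dot P-DQ \ &= \ 2\dot vw(F-v)-\rho^{-1}(\dot v^2+w^2)w \ , \\
	\dot Q-DP \ &= \ (\dot v^2+w^2)(F-v)-2\rho^{-1}\dot vw^2 \ , \\
	\partial_\rho(v^2\dot v)-D(v^2w) \ &= \ v^2(F-v)+2v(\dot v^2-w^2) \ .
\end{align*}
By \eqref{sob} and \eqref{crude}, the terms containing $F$ have $L^1$ norm
$O(\epsilon^3\rho^{-\frac13+\frac16+\frac23})=O(\epsilon^3\rho^\frac12)$, and the terms containing
$\rho^{-1}$ have $L^1$ norm $O(\epsilon^3)$. Apart from these, the first line equals $-2v\dot vw$, while
twice the second plus the third equals $-(v^3+4vw^2)$. So both $Z=v\dot vw$ and $Z=v^3+4vw^2$ have the form:
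\[
	Z \ = \ \dot X-DY+\mathcal R \ , \qquad \lp{(X,Y)}{1}\lesssim\epsilon^3\rho \ , \qquad
	\lp{\mathcal R}{1}\lesssim\epsilon^3\rho^\frac12 \ .
\]
Let $c$ be $a\rho^{-1}$ or $a\rho^{-1}\psi$. By \eqref{psi_est} we have $|c|\lesssim\rho^{-\frac32}$ and
$|\dot c|+|Dc|\lesssim\rho^{-\frac{11}6}$. Hence every term on the right of:
\[
	cZ \ = \ \partial_\rho(cX)-D(cY)-\dot cX+(Dc)Y+c\mathcal R
\]
is negligible, the last three having $L^1$ norm $O(\epsilon^3\rho^{-\frac56})$.
\end{proof}

\begin{proof}[Proof of \eqref{null3}]
Let $N=u(v^2+w^2-\dot v^2)+\dot uv\dot v$ and $M=(\dot uv-2u\dot v)w$. Using \eqref{crude} to eliminate
$\ddot u$ and $\ddot v$, and using \eqref{relations}, we compute:
\begin{align*}
	\dot N \ &= \ \dot u(w^2+vDw)+u(3v\dot v+2w\dot w-2\dot vDw)+\rho^{-1}v\dot vw
	+(\dot uv-2u\dot v)F+fv\dot v \ , \\
	DM \ &= \ \dot u(w^2+vDw)-2u(w\dot w+\dot vDw)-\rho^{-1}v\dot vw-2\rho^{-1}uw^2 \ .
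\end{align*}
Subtracting and multiplying by $a$ gives:
\[
	au(3v\dot v+4w\dot w) \ = \ \partial_\rho(aN)-D(aM)-\dot aN-2a\rho^{-1}v\dot vw
	-a\big[(\dot uv-2u\dot v)F+fv\dot v+2\rho^{-1}uw^2\big] \ .
\]
The first three terms are negligible because $\lp{N}{1}\lesssim\epsilon^3\rho^\frac13$, and the fourth is
negligible by \eqref{null1}. The bracket has $L^1$ norm $O(\epsilon^3\rho^{-\frac16})$ by \eqref{crude}, and
$|a|\lesssim\rho^{-\frac12}$, so the last term is negligible too.
\end{proof}

%-------------------------------------------------------------------------

\section{The Virial and Energy Estimates}\label{energy_sect}

The following bound takes the place of the cubic normal form.

\begin{lem}[Virial Estimate]\label{virial_lem}
For $1\leqslant\tau\leqslant T$ one has:
\begin{equation}
	\int_1^\tau\!\!\int\omega|w|\,dy\,d\rho \ \lesssim \ \epsilon\tau^\frac13 \ . \label{virial_est}
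\end{equation}
\end{lem}

We first show how it closes the argument.

\begin{proof}[Proof that Lemmas \ref{quad_lem} and \ref{virial_lem} imply Proposition \ref{energy_prop}]
The energy $E[z]=\frac12\int\big(\dot z^2+(Dz)^2+mz^2\big)$ satisfies:
\[
	\frac{d}{d\rho}E[z] \ = \ \int\Big(\dot zLz-\rho^{-1}(Dz)^2+\tfrac12\dot mz^2\Big)
	\ \leqslant \ \int\dot zLz \ .
\]
Let $\mathcal E=3E[v]+4E[w]$, which is comparable to $\lp{(v,\dot v,w,\dot w,Dw)}{2}^2$.
Then $\mathcal E(1)\lesssim\delta^2$ and:
\[
	\dot{\mathcal E} \ \leqslant \ \int G \ , \qquad\hbox{where \ }
	G \ = \ 3\dot vLv+4\dot w(Lw+2\rho^{-1}\dot w) \ .
\]
It suffices to show that $G$ is negligible, for then $\mathcal E(\tau)\lesssim\delta^2+\epsilon^3\tau^\frac13$
for all $\tau\leqslant T$. Insert \eqref{v_eq} and \eqref{w_eq}. The terms $\dot vr_1$ and $\dot wr_2$ have $L^1$
norm $O(\epsilon^4\rho^{-\frac23})$, so:
\begin{equation}
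	G \ \simeq \ au(3v\dot v+4w\dot w)+4a\rho^{-1}v^2\dot w+u^3(3\dot vDb+4\dot wD^2b) \ . \label{G_terms}
\end{equation}
The first term is negligible by \eqref{null3}. The second is negligible by \eqref{null1}, \eqref{sob} and the identity:
\[
	v^2\dot w \ = \ D(v^2\dot v)-2v\dot vw-\rho^{-1}v^2w \ .
\]
For the third we write:
\[
	u^3\dot vDb \ = \ D(bu^3\dot v)-bu^3\dot w-\rho^{-1}b(u^3w+3u^2v\dot v) \ \simeq \ -bu^3\dot w \ ,
\]
since the term with $\rho^{-1}$ has $L^1$ norm $O(\epsilon^4\rho^{-\frac23})$. Thus \eqref{G_terms} reduces to:
\[
	G \ \simeq \ H\dot w \ = \ \partial_\rho(Hw)-\dot Hw \ , \qquad\hbox{where \ } H \ = \ (4D^2b-3b)u^3 \ .
\]
By \eqref{b_est} we have $|H|+|\dot H|\lesssim\epsilon^3\omega$. Hence
$\lp{Hw}{1}\lesssim\epsilon^4\rho^{-\frac13}$, so $\partial_\rho(Hw)$ is negligible. Finally, $\dot Hw$ is
negligible by \eqref{virial_est}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{virial_lem}]
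We use the multiplier $\Lambda z=\psi Dz+\frac12(D\psi)z$. It satisfies
$z\Lambda z=\frac12D(\psi z^2)$, and is therefore skew-symmetric on $L^2(dy)$. Below $z$ stands for $v$ or $w$,
so that $\lp{(z,\dot z,Dz,\Lambda z)}{2}\lesssim\epsilon\rho^\frac16$.

\step{1}{The linear identity}
We have $\int z\Lambda z=\int\dot z\Lambda\dot z=0$, and integration by parts gives:
\[
	\int D^2z\,\Lambda z \ = \ -\int(D\psi)(Dz)^2+\frac14\int(D^3\psi)z^2 \ .
\]
By \eqref{psi_est} we have $|D^3\psi|\lesssim\rho^{-1}$, and also:
\[
	[\partial_\rho,\Lambda]z \ = \ (\dot\psi-\rho^{-1}\psi)Dz+\tfrac12(\partial_\rho D\psi)z
	\ = \ O\big(\rho^{-1}(|z|+|Dz|)\big) \ .
\]
Differentiating $\int\dot z\Lambda z$ and using $\ddot z=Lz+D^2z-mz$, we conclude that:
\begin{equation}
	\frac{d}{d\rho}\int\dot z\Lambda z+\int(D\psi)(Dz)^2 \ = \ \int Lz\,\Lambda z
	+O(\epsilon^2\rho^{-\frac23}) \ . \label{virial_iden}
\end{equation}

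\step{2}{The source terms}
Insert \eqref{v_eq} and \eqref{w_eq} on the right of \eqref{virial_iden}. The terms $r_1$, $r_2$ and
$\rho^{-1}\dot w$ contribute $O(\epsilon^2\rho^{-\frac23})$. So do $(Db)u^3$ and $(D^2b)u^3$, because they are
$O(\epsilon^3\omega)$ and \eqref{omega_est} gives:
\[
	\int\omega|\Lambda z| \ \leqslant \ \lp{\omega\psi}{2}\lp{Dz}{2}+\lp{\omega D\psi}{2}\lp{z}{2}
	\ \lesssim \ \epsilon\rho^{-\frac23} \ .
\]
There remain the terms containing $a$. For these we integrate by parts:
\begin{align*}
	a\int uz\,\Lambda z \ &= \ \frac a2\int uD(\psi z^2) \ = \ -\frac12a\rho^{-1}\int\psi vz^2 \ , \\
	a\rho^{-1}\int v^2\Lambda w \ &= \ -a\rho^{-1}\int w\Lambda(v^2)
	\ = \ -2a\rho^{-1}\int\psi vw^2-\frac12a\rho^{-1}\int(D\psi)v^2w \ .
\end{align*}
The last term is $O(\epsilon^3\rho^{-\frac56})$ by \eqref{psi_est} and \eqref{sob}. Altogether:
\begin{equation}
	5\int Lv\,\Lambda v+4\int Lw\,\Lambda w \ = \ -\frac52a\rho^{-1}\int\psi\,(v^3+4vw^2)
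	+O(\epsilon^2\rho^{-\frac23}) \ . \label{virial_source}
\end{equation}

\step{3}{Conclusion}
Add five times \eqref{virial_iden} for $z=v$ to four times \eqref{virial_iden} for $z=w$, and integrate
over $[1,\tau]$. The boundary terms are $O(\epsilon^2\tau^\frac13)$. So is the integral of
\eqref{virial_source}, by \eqref{null2}. Since $Dv=w$ and $D\psi\geqslant\rho^{-\frac13}\omega>0$, this gives:
\[
	\int_1^\tau\!\!\int\rho^{-\frac13}\omega w^2\,dy\,d\rho \ \lesssim \ \epsilon^2\tau^\frac13 \ .
\]
By \eqref{omega_est} we also have $\int_1^\tau\!\int\rho^\frac13\omega\,dy\,d\rho\lesssim\tau^\frac13$.
Estimate \eqref{virial_est} now follows from Cauchy-Schwarz.
\end{proof}

This completes the proof of Theorem \ref{main_thm}.

%-------------------------------------------------------------------------

\end{document}
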